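# Nonignorable Missing Data with an Instrumental Variable and an Unknown Link: Identification and Efficient Root-n Estimation

Claude

*Autonomous unpublished manuscript*

*Abstract:* Consider estimating a population mean when response depends on the possibly missing outcome, and a continuous instrument shifts response but not the outcome. We assume that the instrument and the outcome act additively on the response probability, on some unknown scale. The link, both additive components and the outcome distribution are all nonparametric. We give a necessary and sufficient condition for identification. Among analytic links, identification fails exactly for the Richards curves, so it holds at the probit link and fails at the logistic link. Outside this family, under smoothness and monotonicity conditions, we construct a root-$n$ consistent and semiparametrically efficient estimator of the mean. The response probability need not approach one. The identification and estimation results extend to discrete outcomes when a continuous covariate is available, and to the logistic link when the selection bias function is linear.

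## 1. Introduction

Nonresponse in health and social surveys often depends on the quantity being measured. People who know that they have HIV, for example, may be more likely to decline a test. One remedy uses an instrumental variable, such as the experience of a randomly assigned interviewer, which changes the chance of response and is unrelated to the outcome (Heckman, 1979; Tchetgen Tchetgen and Wirth, 2017). An instrument alone generally yields only bounds on the mean (Manski, 1990). How much more must be assumed is the central question for this approach.

The usual answer specifies the form of the dependence between response and outcome. Heckman (1979) used joint normality. Sun et al. (2018) and Sun, Miao and Wickramarachchi (2023) used a logistic link with a parametric selection bias function. Their doubly robust estimators tolerate errors in some working models, but need these two specifications to be correct. Another answer is identification at infinity, which requires instrument values at which nearly everyone responds and typically gives rates slower than root-$n$ (Chamberlain, 1986; Heckman, 1990; Andrews and Schafgans, 1998).

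This paper shows that additivity on an unknown scale can replace both requirements. Theorem 1 determines exactly when it identifies the outcome distribution. Theorem 2 shows that recovering this distribution is a well-posed inverse problem, even if the instrument moves the response probability over a short interval only. Theorem 3 gives an efficient root-$n$ estimator of the mean, and estimates the outcome density at the rate available without missing data. We know of no earlier result of this kind in which the link, the effect of the instrument, the selection bias function and the outcome distribution are all unknown.

## 2. Preliminaries

### 2.1 Model and assumptions

We observe $n$ independent copies of $O=(R,RY,Z,U)$. Here $Y$ is the outcome, $R$ indicates response, $Z\in[0,1]$ is the instrument and $U$ contains covariates. The target is $\mu_0=E(Y)$.

We treat two designs together by writing $(Y,U)=(V,W)$, where $V\in[0,1]$ is one continuous coordinate and $W$ indexes strata. Let $d\ge0$.

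- **Design C (continuous outcome).** $Y\in[0,1]$ and $U\in[0,1]^d$. Put $V=Y$ and $W=U$.
- **Design D (discrete outcome).** $Y$ takes finitely many values, at least two, and $U=(U_0,U_1)\in[0,1]\times[0,1]^d$. Put $V=U_0$ and $W=(Y,U_1)$.

Outcome densities are taken with respect to $\nu$, which is Lebesgue measure in design C and counting measure in design D. Discrete covariates can be handled by stratification.

**Assumption 1.** $Z\perp Y\mid U$. The density $\zeta(z,u)$ of $(Z,U)$ and the conditional density $p(y\mid u)$ are continuous and positive.

**Assumption 2.** The response probability $\pi(y,z,u)=P(R=1\mid y,z,u)$ is continuous and has the form
$$
\pi(y,z,u)=G_w\{\eta_w(z)+h_w(v)\}. \tag{2.1}
$$
For every $w$, the functions $G_w,\eta_w,h_w$ are continuously differentiable, with $0<G_w<1$ and $G_w'>0$ on an interval containing the range of the index.

Let $\mathcal M$ be the model defined by these two assumptions. In design C it says that a subject responds when $\eta_U(Z)+h_U(Y)$ exceeds a threshold that is independent of $(Y,Z)$ given $U$. The distribution of the threshold is unknown and may depend on $U$.

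Let $\mathcal M_{\rm lin}$ be the submodel in which each $h_w$ is affine. In design C it contains the exponential tilting model $\operatorname{expit}\{\eta(z,u)+\gamma y\}$, but leaves the link unknown.

The next assumption concerns only the true distribution, not its competitors.

**Assumption 3.** For every $w$, $\eta_w$ is nonconstant and $h_w$ is constant on no interval. In design D, for every $u_1$, the functions $u_0\mapsto p(y\mid u_0,u_1)$, indexed by $y$, are linearly independent.

For a binary outcome, the last condition says that prevalence varies with $U_0$.

The observed data distribution is equivalent to the pair $(\zeta,f)$, where
$$
f(y,z,u)=p(y\mid u)\,\pi(y,z,u).
$$
Identification means that $f$ has only one such factorization in the model.

### 2.2 Prior works

Sun et al. (2018) gave a general identification criterion in terms of ratios of candidate response probabilities and outcome densities. Theorem 1 settles the corresponding question for the class (2.1).

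The closest nonparametric methods fix the link. Liu et al. (2020) and Park and Tchetgen Tchetgen (2026) study additivity on the logit scale in a causal setting. Zhang et al. (2025) assume that the nonresponse probability is multiplicative, which corresponds to $G(x)=1-e^{-x}$. Wu and Xin (2024) recover outcome distributions under a known or parametric selection function.

Other ways to avoid identification at infinity use symmetric errors (Chen and Zhou, 2010), analytic or parametric copulas (Arellano and Bonhomme, 2017), or a Roy model with outcomes observed in both sectors (Lee and Park, 2023). Horowitz (2001) estimates additive models with an unknown link when all arguments are observed. Here $\pi$ is seen only after multiplication by the unknown density $p$.

The functional equation behind Theorem 1 is of the type solved by Lundberg (1977). We give a direct proof of the version we need. The duality argument for Theorem 2 is modelled on proofs of Korn's inequality (Duvaut and Lions, 1976). The estimator uses the standard one-step correction with sample splitting (Schick, 1986; Chernozhukov et al., 2018).

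### 2.3 Notation

We omit $w$ when working within a stratum. Write
$$
g=\log G,\qquad m=1/g'=G/G'.
$$
Let $I$ and $J$ be the ranges of $\eta$ and $h$, and let $K=I+J$ be the range of the index. The norm $\|\cdot\|_q$ is the $L^q$ norm for the product of Lebesgue and counting measures, and $\|\cdot\|=\|\cdot\|_2$. Constants $C$ may change from line to line.

### 2.4 An example with the logistic link

**Example 1.** Take design C with $d=0$ and $G=\operatorname{expit}$. For small $\epsilon>0$, define
$$
e^{\tilde h}=e^h+\epsilon,\qquad e^{-\tilde\eta}=e^{-\eta}-\epsilon .
$$
Then $\operatorname{expit}(\tilde\eta+\tilde h)=(1+\epsilon e^{-h})\pi$. Put
$$
\kappa=E\{(1+\epsilon e^{-h(Y)})^{-1}\},\qquad \tilde G=\kappa\operatorname{expit},\qquad \tilde p=\frac{p}{\kappa(1+\epsilon e^{-h})}.
$$
The new parameters give the same $f$ and a different outcome density. Thus logistic response cannot be distinguished from a mechanism in which a fraction $1-\kappa$ refuses at random and the rest respond logistically.

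The next section shows that this ambiguity is confined to a small family of links.

## 3. Identification

Call $G$ a *Richards curve* on an interval if $m'=\lambda m+\rho$ there, for some constants $\lambda$ and $\rho$. These are the growth curves of Richards (1959) and their limits:
$$
\kappa(B+Ae^{-\lambda x})^q,\qquad \kappa\exp(Ae^{-\lambda x}),\qquad \kappa|x-x_*|^q,\qquad \kappa e^{qx}. \tag{3.1}
$$
They include the logit, log-log, identity and log links, and the link $1-e^{-x}$.

**Definition.** A triple $(G,\eta,h)$ is *nonexceptional in $\mathcal M$* if

- (a) $G$ is not a Richards curve on $K$, and
- (b) $m$ is not constant on any subinterval of $K$ longer than $I$.

It is *nonexceptional in $\mathcal M_{\rm lin}$* if $\log m$ is not affine on $K$.

For analytic links, (a) implies (b). In $\mathcal M_{\rm lin}$, only the second and fourth families in (3.1) are exceptional.

**Theorem 1.** *Suppose Assumptions 1–3 hold, and consider either $\mathcal M$ or $\mathcal M_{\rm lin}$.*

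*(i) If the true triple is nonexceptional for every $w$, then $p(y\mid u)$, $\pi$ and $\mu_0$ are identified in that model.*

*(ii) Conversely, in design C with $d=0$, if the true triple is exceptional, then $p$ is not identified. If in addition $h$ is monotone, then $\mu_0$ is not identified.*

All proofs are in the Supplementary Materials.

**Example 2.** The probit, complementary log-log and Student $t$ links are Richards curves on no interval. Otherwise, by analyticity, $m$ would be affine or of the form $A+Be^{\lambda x}$ on the whole line. For the first two links, $m$ grows faster than any exponential. For a $t$ link, $m$ tends to infinity in both directions. Theorem 1(i) therefore applies to these links, however short $I$ and $J$ are.

## 4. Efficient Inference

### 4.1 Semiparametric theory

Identification alone does not give a rate of convergence. For estimation we work in a smoothness class. Fix an integer $k\ge d+3$ and constants $L$ and $M$. Let $\Theta$ consist of all $\theta=(\log p,g,\eta,h)$, with $p$ a conditional density and $g_w$ defined on $[-L,L]$, that satisfy the following conditions.

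1. Each component has $W^{k,\infty}$ norm at most $M$, jointly in its $d+1$ continuous arguments. That is, all its weak derivatives of order at most $k$ are bounded by $M$.
2. $|\eta|\le L/2$, $|h|\le L/2$ and $g\le-1/M$.
3. $g_w'$, $|\eta_w'|$ and $|h_w'|$ are at least $1/M$.
4. For every $w$,
$$
\int_0^1\eta_w\,dz=\int_0^1h_w\,dv=0,\qquad \Big|\int_0^1v\,h_w\,dv\Big|=\frac1{12}. \tag{4.1}
$$

Condition (4.1) only fixes the location and scale of the index. In $\mathcal M_{\rm lin}$ we also require $h_w(v)=\pm(v-1/2)$. Let $\mathcal Z$ be the set of densities $\zeta$ for which $\log\zeta$ has $W^{k,\infty}$ norm at most $M$. True values carry the subscript $0$.

**Assumption 4.** The pair $(\theta_0,\zeta_0)$ lies in $\Theta\times\mathcal Z$ and satisfies the defining inequalities strictly. For every $w$, the true triple is nonexceptional. In $\mathcal M$, the true $m_w$ is constant on no interval.

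The set $\Theta$ itself may contain exceptional links.

Write $x_\theta=\eta_w(z)+h_w(v)$ for the index. Let $\mathcal H_\theta$ be the Hilbert space of square integrable perturbations $\delta=(a,b,\alpha,\beta)$, with the product norm, such that

- $a=a(v,w)$ satisfies $E_\theta(a\mid U)=0$;
- $b=b(z,v,w)$ depends only on $(x_\theta,w)$;
- $\alpha=\alpha(z,w)$ satisfies $\int\alpha\,dz=0$;
- $\beta=\beta(v,w)$ satisfies $\int\beta\,dv=\int v\beta\,dv=0$, and $\beta=0$ in $\mathcal M_{\rm lin}$.

The corresponding perturbation of $\log f_\theta$ is
$$
S_\theta\delta=a+b+g_w'(x_\theta)(\alpha+\beta).
$$
The observed data score is $\mathcal L_\theta S_\theta\delta$, where
$$
\mathcal L_\theta S=RS-(1-R)\frac{\int f_\theta S\,d\nu(y)}{1-\int f_\theta\,d\nu(y)} .
$$

**Theorem 2.** *Under Assumptions 1–4, there are $\epsilon_0>0$ and $C<\infty$ such that, for all $\theta\in\Theta$ with $\|f_\theta-f_0\|\le\epsilon_0$,*
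$$
\|\delta\|\le C\|S_\theta\delta\|\quad\text{for all }\delta\in\mathcal H_\theta, \tag{4.2}
$$
$$
\|p_\theta-p_0\|+\|\pi_\theta-\pi_0\|\le C\|f_\theta-f_0\|. \tag{4.3}
$$
*For every such $\theta$ and every $\zeta\in\mathcal Z$, there is a unique $\psi_{\theta,\zeta}\in\mathcal L_\theta S_\theta\mathcal H_\theta$ satisfying*
$$
E_{\theta,\zeta}(\psi_{\theta,\zeta}\,\mathcal L_\theta S_\theta\delta)=E_{\theta,\zeta}(Ya)\quad\text{for all }\delta\in\mathcal H_\theta. \tag{4.4}
$$
*The mean is pathwise differentiable at the truth. Its efficient influence function is*
$$
\Psi(O)=E(Y\mid U)-\mu_0+\psi_{\theta_0,\zeta_0}(O),
$$
*and the efficiency bound $\mathcal V=E(\Psi^2)$ is finite.*

The proof of identification differentiates $f$. Inequality (4.3) shows that, nevertheless, no derivatives are lost in recovering $p$ from $f$.

### 4.2 An influence function-based estimator

Split the sample into two halves. On one half, let $\hat\theta$ maximize
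$$
\sum_i\Big[R_i\log f_\theta(Y_i,Z_i,U_i)+(1-R_i)\log\Big\{1-\int f_\theta(y,Z_i,U_i)\,d\nu(y)\Big\}\Big]
$$
over $\Theta$, and let $\hat\zeta$ maximize $\sum_i\log\zeta(Z_i,U_i)$ over $\mathcal Z$. Both sets are compact in the supremum norm, so maximizers exist.

Next solve the linear equation (4.4) at $(\hat\theta,\hat\zeta)$, setting $\psi_{\hat\theta,\hat\zeta}=0$ if there is no solution. For each observation in the other half, compute
$$
T_i=E_{\hat\theta}(Y\mid U=U_i)+\psi_{\hat\theta,\hat\zeta}(O_i).
$$
Exchange the halves and repeat. Let $\hat\mu$ and $\hat{\mathcal V}$ be the sample mean and variance of $T_1,\dots,T_n$.

**Theorem 3.** *Under Assumptions 1–4, in either design and either model,*
$$
\|p_{\hat\theta}-p_0\|+\|\pi_{\hat\theta}-\pi_0\|=O_p\big(n^{-k/(2k+d+1)}\big)
$$
*and*
$$
n^{1/2}(\hat\mu-\mu_0)=n^{-1/2}\sum_{i=1}^n\Psi(O_i)+o_p(1).
$$
*Thus $\hat\mu$ is regular and semiparametrically efficient. Moreover $\hat{\mathcal V}\to\mathcal V$ in probability, so Wald intervals have asymptotically correct coverage.*

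The first rate is the usual optimal rate for a $k$-smooth function of $d+1$ variables estimated from complete data. Efficiency holds at every distribution satisfying the assumptions, with no parametric working model.

## 5. Illustration

**Heckman's model.** Let $Y=\mu(U)+\sigma\varepsilon_1$ and $R=1\{\xi(Z,U)+\varepsilon_2>0\}$. The errors are standard bivariate normal, independent of $(Z,U)$, with correlation $\rho$, where $0<|\rho|<1$. Then
$$
\pi(y,z,u)=\Phi\left[\frac{\xi(z,u)+\rho\{y-\mu(u)\}/\sigma}{(1-\rho^2)^{1/2}}\right].
$$
Suppose $\xi$ is continuously differentiable and nonconstant in $z$. Lemma S2 applies on every bounded interval of outcomes. It shows that any competing density under (2.1) is proportional to $p(\cdot\mid u)$, and hence equal to it. So if Heckman's model generates the data, the outcome distribution is identified without assuming normality, linearity or the probit link.

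**The exponential tilting model.** With a continuous outcome and $\gamma\neq0$, the model $\operatorname{expit}\{\eta(z,u)+\gamma y\}$ is nonexceptional in $\mathcal M_{\rm lin}$. Theorem 3 then removes the need to know the link. Example 1 shows that one cannot also free the selection bias function.

**HIV prevalence.** Sun, Miao and Wickramarachchi (2023) fit a logistic response model with main effects for HIV status, gender, age and dichotomized interviewer experience. If experience is kept continuous and age is taken as $V$, that specification belongs to $\mathcal M_{\rm lin}$ in design D. It is identified with an unknown link, provided that response varies with age and experience, and prevalence varies with age. Ignorable nonresponse is allowed in this design.

**Links close to the logit.** Take design C with $d=0$ in $\mathcal M$, and consider
$$
a=e^{-h}-E(e^{-h}),\qquad b=E(e^{-h}),\qquad \alpha=-e^{\eta},\qquad \beta=-e^{-h}.
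$$
This gives $S=e^{-h}\{1-(1+e^{\eta+h})/m(\eta+h)\}$. The constraints on $\alpha$ and $\beta$ can be met by adding $c_1\eta+c_2$ and $c_1h+c_3$ to them and adjusting $b$, which changes neither $a$ nor $S$. By (4.4) and the Cauchy–Schwarz inequality,
$$
\mathcal V\ge\frac{\operatorname{Cov}\{Y,e^{-h(Y)}\}^2}{E\{(\mathcal L_{\theta_0}S)^2\}} .
$$
The efficiency bound therefore diverges as $m$ approaches its logistic value $1+e^x$.

## 6. Extension to binary instruments

Without covariates, a binary instrument does not suffice when the link is unknown. One can multiply $G$ by a smooth function close to one with period $|\eta(1)-\eta(0)|$, and compensate in $p$ as in Example 1. Covariates can restore identification if $G$ and $h$ are common to all strata.

Let $Z\in\{0,1\}$, $Y\in[0,1]$ and $d\ge2$. Consider the model given by Assumption 1 and
$$
\pi(y,z,u)=G\{\eta(z,u)+h(y)\}.
$$
Here $G$ and $\eta$ are unknown $C^2$ functions, $h$ is an unknown $C^1$ function, and $g'>0>g''$.

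**Proposition 1.** *Suppose the true $h$ is constant on no interval and the true $G$ is a Richards curve on no interval. Let $u$ be an interior point at which $u\mapsto(t_0,t_1)=\{\eta(0,u),\eta(1,u)\}$ has rank two. Suppose that the four functions $g'(t_z+\cdot)$ and $g''(t_z+\cdot)$, $z=0,1$, are linearly independent on $J$. Then $p(\cdot\mid u)$ is identified.*

For the probit link, the independence condition holds whenever $t_0\ne t_1$, because the four functions are analytic and decay at four different rates at $+\infty$.

## 7. Discussion

With a continuous instrument, additivity on an unknown scale is enough for efficient root-$n$ inference outside an explicit family of links. This does not conflict with the zero-information result of Chamberlain (1986), whose model leaves the dependence between the outcome and selection errors unrestricted.

The results have limitations. Additivity remains a substantive assumption. The asymptotics are pointwise, and the variance can be very large near a Richards curve, so finite-sample performance needs separate study. In design C the instrument cannot distinguish ignorable nonresponse from selection under a log link, which is why Assumption 3 excludes a constant $h$. The estimation theory uses bounded supports and monotone components, and we do not claim that $k\ge d+3$ is minimal. For binary instruments we have proved identification only. Confidence intervals that remain valid near the exceptional family would be a useful next step.

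## Supplementary Materials

### S1. Two lemmas

**Lemma S1.** *Let $I$ and $J$ be nondegenerate compact intervals, and let $m$ be continuous and positive on $K=I+J$.*

*(i) If $m(t+s)=A(s)+B(s)\tau(t)$ on $I\times J$, with $\tau$ continuous and nonconstant, then $m'=\lambda m+\rho$ on $K$ for some constants $\lambda,\rho$.*

*(ii) If $m(t+s)=B(s)\tau(t)$ on $I\times J$, then $\log m$ is affine on $K$.*

*Proof.* (i) Evaluate the identity at two points where $\tau$ differs. This expresses $A$ and $B$ as linear combinations of translates of $m$, so they are continuous. If $B\equiv0$, then $m$ is constant on each $I+s$, and hence on $K$.

Otherwise, integrate over an interval of $s$ on which $B$ has no zero. The left side becomes $C^1$ in $t$, so $\tau$ is $C^1$. Hence $m$, $A$ and $B$ are $C^1$. The derivatives of $m(t+s)$ in $t$ and in $s$ agree, so
$$
B(s)\tau'(t)=A'(s)+B'(s)\tau(t).
$$
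Taking $s$ with $B(s)\ne0$ gives $\tau'=\lambda\tau+\lambda_0$ for constants $\lambda,\lambda_0$. Then for every $s$,
$$
m'(t+s)-\lambda m(t+s)=\lambda_0B(s)-\lambda A(s).
$$
So $m'-\lambda m$ is constant on each $I+s$, and hence on $K$.

(ii) We have $\log m(t+s)=\log|B(s)|+\log|\tau(t)|$. The same integration shows that $\log m$ is $C^1$. Its derivative at $t+s$ does not depend on $s$, so it is constant on $K$. ∎

**Lemma S2.** *Let $(G,\eta,h)$ be nonexceptional, with $\eta$ nonconstant and $h$ constant on no interval. Let $\tilde g,\tilde\eta,\tilde h$ be $C^1$ with $\tilde g'>0$. In the case of $\mathcal M_{\rm lin}$, let $h$ and $\tilde h$ be affine. Suppose that*
$$
\tilde g\{\tilde\eta(z)+\tilde h(v)\}=g\{\eta(z)+h(v)\}+c(v)\quad\text{for all }z,v. \tag{S.1}
$$
*Then $c$ is constant, and for some $c_1>0$ both $\tilde\eta-c_1\eta$ and $\tilde h-c_1h$ are constant.*

*Proof.* By (S.1), $c$ is $C^1$. Fixing $v=v_0$ shows that $\tilde\eta=\phi(\eta)$, where
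$$
\phi(t)=\tilde g^{-1}[g\{t+h(v_0)\}+c(v_0)]-\tilde h(v_0).
$$
This function is $C^1$ on $I$, with $\phi'>0$. Put $\tau=1/\phi'$. Write (S.1) in terms of $t=\eta(z)$, differentiate in $t$ and in $v$, and eliminate $\tilde g'$. The result is
$$
c'(v)\,m\{t+h(v)\}=\tilde h'(v)\tau(t)-h'(v). \tag{S.2}
$$

*Model $\mathcal M$.* Suppose that $\tau$ is nonconstant. If $h'(v)\ne0$, the right side of (S.2) is not identically zero in $t$. Hence $c'(v)\neq0$, and $m\{\cdot+h(v)\}$ lies in the span of $1$ and $\tau$. Such $v$ are dense and the span is closed, so $m(\cdot+s)$ lies in it for all $s\in J$. Lemma S1(i) then contradicts (a).

Thus $\tau$ is constant. If $c'\ne0$ on some interval, then (S.2) makes $m$ constant on $I+h(v)$ for all $v$ in it. So $m$ is constant on an interval longer than $I$, contradicting (b). Hence $c'=0$ and $\tilde h'=h'/\tau$, which proves the claim with $c_1=1/\tau$.

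*Model $\mathcal M_{\rm lin}$.* The right side of (S.2) depends on $t$ only. If $c'$ is nonzero at one point, that side has no zero, and so $c'$ has no zero. Lemma S1(ii) then makes $\log m$ affine, which is excluded. Hence $c'=0$ and $\tilde h'\tau\equiv h'\ne0$. So $\tau$ is constant and the claim follows. ∎

### S2. Proof of Theorem 1

(i) A competitor with the same $f$ satisfies (S.1) in each stratum, with $c=\log(p/\tilde p)$. By Lemma S2, $c$ depends only on $w$. Both densities integrate to one, so
$$
\int p(y\mid u)\{e^{-c(w)}-1\}\,d\nu(y)=0\quad\text{for all }u .
$$
In design C this gives $c=0$ directly. In design D it gives $c=0$ by the linear independence in Assumption 3. Therefore $\tilde p=p$ and $\tilde\pi=\pi$.

(ii) It suffices to find, for small $\epsilon>0$, a triple $(G^*,\tilde\eta,\tilde h)$ with
$$
G^*(\tilde\eta+\tilde h)=r(y)\,\pi,
$$
where $r$ is nonconstant and tends to one uniformly as $\epsilon\to0$. Indeed, put $N=E\{1/r(Y)\}$, $\tilde G=NG^*$ and $\tilde p=p/(Nr)$. For small $\epsilon$ these parameters belong to the model and give the same $f$. The mean changes by $N^{-1}\operatorname{Cov}\{Y,1/r(Y)\}$.

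Suppose first that $G$ is a Richards curve on $K$. Extend it slightly beyond $K$ by its formula. Solving $m'=\lambda m+\rho$ gives four cases, in each of which the constants $A,B,\lambda,q$ that appear are nonzero. Unless stated otherwise, $G^*=G$.

1. If $G=\kappa(B+Ae^{-\lambda x})^q$, put $e^{-\lambda\tilde\eta}=e^{-\lambda\eta}+\epsilon B$ and $e^{\lambda\tilde h}=e^{\lambda h}-\epsilon A$. This preserves $Be^{\lambda h}+Ae^{-\lambda\eta}$, so $r=(1-\epsilon Ae^{-\lambda h})^{-q}$.
2. If $G=\kappa\exp(Ae^{-\lambda x})$, put $e^{-\lambda\tilde\eta}=e^{-\lambda\eta}+\epsilon$ and $\tilde h=h$. Then $r=\exp(\epsilon Ae^{-\lambda h})$.
3. If $G=\kappa|x-x_*|^q$, absorb $x_*$ into $\eta$. Put $e^{\epsilon\tilde\eta}=1+\epsilon\eta$, $e^{-\epsilon\tilde h}=1-\epsilon h$ and $G^*(x)=G\{(e^{\epsilon x}-1)/\epsilon\}$. Then $r=(1-\epsilon h)^{-q}$.
4. If $G=\kappa e^{qx}$, put $\tilde\eta=\eta$ and $\tilde h=(1+\epsilon)h$. Then $r=e^{\epsilon qh}$.

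In each case $r$ is a strictly monotone function of $h$. It is therefore nonconstant, and the covariance is nonzero when $h$ is monotone. Cases 2 and 4 keep $h$ affine, which settles $\mathcal M_{\rm lin}$.

It remains to treat failure of (b). Then $m$ equals a constant $m_*$ on $I+J'$, for some nondegenerate interval $J'\subset J$. Choose a nonzero $C^1$ function $\beta\ge0$ whose compact support lies on one side of $\mu_0$ and inside $\{y:h(y)\in\operatorname{int}J'\}$. Take $\tilde\eta=\eta$ and $\tilde h=h+\epsilon\beta$. Then $r=e^{\epsilon\beta/m_*}$, and the covariance $E\{(Y-\mu_0)(1/r-1)\}$ is nonzero. ∎

### S3. Proof of Theorem 2

**Step 1: continuity of the inverse map.** Let $\theta_j\in\Theta$ satisfy $\|f_{\theta_j}-f_0\|\to0$. Since $k\ge3$, the Arzelà–Ascoli theorem makes $\Theta$ compact in $C^2$. Every limit point has the same $f$ as $\theta_0$. By Theorem 1, Lemma S2 and (4.1), it has the same $p$, $\eta$ and $h$. It also has the same $g_w$ on the range of the index. Consequently,
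$$
(p_j,\eta_j,h_j)\to(p_0,\eta_0,h_0)\ \text{in }C^1,\qquad
(g_j,g_j')(x_{\theta_j})\to(g_0,g_0')(x_{\theta_0})\ \text{uniformly}. \tag{S.3}
$$

**Step 2: a spectral gap.** Fix $\theta$ and $w$. Let $\chi_I$ and $\chi_J$ be the Beta$(2,2)$ density rescaled to $I$ and to $J$. Both vanish at the endpoints. Let $\langle\cdot,\cdot\rangle$ and $|\cdot|_\chi$ denote the inner product and norm of $L^2(I,\chi_I\,dt)$. For $s\in J$, define
$$
m_s(t)=\begin{cases}m(t+s)-\langle m(\cdot+s),1\rangle&\text{in }\mathcal M,\\ m(t+s)&\text{in }\mathcal M_{\rm lin}.\end{cases}
$$
Put $\sigma=\min_s|m_s|_\chi$. When $\sigma>0$, put
$$
e_s=\frac{m_s}{|m_s|_\chi},\qquad Q\xi=\int_J\langle\xi,e_s\rangle e_s\,\chi_J(s)\,ds,\qquad \Delta=1-\|Q\|_{\rm op}.
$$

At $\theta_0$, Assumption 4 gives $\sigma>0$. The operator $Q$ is positive semidefinite with trace one. If its norm were one, all the $e_s$ would be parallel, and Lemma S1 would make the triple exceptional. So $\Delta>0$ at $\theta_0$.

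In design D, let $\Gamma(u_1)$ be the Gram matrix of the functions $p(y\mid\cdot,u_1)$ in $L^2[0,1]$. By Assumption 3 it is positive definite at $\theta_0$.

Rescaling $I$ and $J$ to $[0,1]$ shows that $\sigma$ is continuous in $(\theta,w)$, and that $\Delta$ is continuous wherever $\sigma>0$. The matrix $\Gamma$ is also continuous. These quantities involve $g_w$ only on the range of the index. By Step 1 and compactness of the set of strata, we can choose $\epsilon_0$ so that $\sigma$, $\Delta$ and the least eigenvalue of $\Gamma$ are bounded away from zero whenever $\|f_\theta-f_0\|\le\epsilon_0$. All constants below are uniform over these $\theta$ and over $w$.

**Step 3: a duality identity.** Within a stratum, change variables to $t=\eta(z)$ and $s=h(v)$. This changes norms by bounded factors only, and the lengths of $I$ and $J$ lie in $[1/M,M]$. In Steps 3–5, norms refer to the fixed stratum. Keeping the same names for the functions, $S=S_\theta\delta$ becomes
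$$
S(t,s)=a(s)+b(t+s)+\frac{\alpha(t)+\beta(s)}{m(t+s)}.
$$

Write $\partial=\partial_t-\partial_s$, and let $\omega\in H_0^1(I\times J)$. Every square integrable function of $t+s$ is orthogonal to $\partial\omega$. For smooth compactly supported $\omega$ this follows by integrating along the lines on which $t+s$ is constant. The general case follows by density.

Define
$$
\Omega_1(t)=\int_J\omega\,ds,\qquad \Omega_2(s)=\int_I\omega\,dt,\qquad \Omega_3(s)=\int_Im(t+s)\,\omega\,dt .
$$
Since $mb$ is a function of $t+s$, and $m\,\partial\omega=\partial(m\omega)$, we obtain
$$
\iint mS\,\partial\omega\,dt\,ds=\int_I\alpha\,\Omega_1'-\int_J\beta\,\Omega_2'-\int_Ja\,\Omega_3'. \tag{S.4}
$$

**Step 4: the bound on $a$.** Let $a^\circ$ be $a$ minus its average over $J$. Put
$$
A(s)=-\int_{\min J}^sa^\circ,\qquad F(s)=\frac{A(s)}{|m_s|_\chi},\qquad \xi=(1-Q)^{-1}\int_JF(s)e_s\,ds .
$$
We use the test function
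$$
\omega(t,s)=\chi_I(t)\Big[F(s)e_s(t)-\chi_J(s)\big\{\xi(t)-\langle\xi,e_s\rangle e_s(t)\big\}\Big].
$$

First we bound its norm. The function $e_s(t)$ has bounded $C^1$ norm in $(t,s)$. Also $F\in H_0^1(J)$, with $\|F\|_{H^1}\le C\|a^\circ\|$, and so $|\xi|_\chi\le C\|a^\circ\|/\Delta$. The identity
$$
\xi=\int_J\{F(s)+\langle\xi,e_s\rangle\chi_J(s)\}\,e_s\,ds \tag{S.5}
$$
gives the same bound for the $C^1$ norm of $\xi$. Hence $\omega\in H_0^1(I\times J)$ and $\|\omega\|_{H^1}\le C\|a^\circ\|$.

Next we compute the three integrals.

- By the definition of $\xi$, $\Omega_1=\chi_I\{\int Fe_s\,ds-(1-Q)\xi\}=0$.
- In $\mathcal M$, each $e_s$ is orthogonal to constants, and so is $\xi$ by (S.5). Hence $\Omega_2=0$. In $\mathcal M_{\rm lin}$, the term containing $\Omega_2$ vanishes because $\beta=0$.
- In both models, $\Omega_3(s)$ is therefore the inner product of $m_s$ with the square bracket in $\omega$. The expression in braces is orthogonal to $m_s$, so $\Omega_3=|m_s|_\chi F=A$.

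Now (S.4) gives
$$
\|a^\circ\|^2=\iint mS\,\partial\omega\le C\|S\|\,\|a^\circ\|.
$$
Thus $\|a^\circ\|\le C\|S\|$.

**Step 5: the bounds on $\beta$ and $\alpha$.** The function $S^\circ=S-a^\circ$ has the same form as $S$ with $a=0$, because a constant can be absorbed into $b$. Also $\|S^\circ\|\le C\|S\|$. We apply (S.4) to $S^\circ$.

Let $\beta^\circ$ be the residual of $\beta$ after projection on the affine functions in $L^2(J)$. Then $A_2(s)=-\int_{\min J}^s\beta^\circ$ lies in $H_0^1(J)$ and has integral zero. For $\omega=\chi_I(t)A_2(s)$ we have $\Omega_1=0$ and $\Omega_2=A_2$. Hence $\|\beta^\circ\|^2\le C\|S\|\,\|\beta^\circ\|$.

In the original variable, $\beta=\beta^\circ(h)+c_0+c_1h$. The constraints $\int\beta\,dv=\int v\beta\,dv=0$ and (4.1) imply $|c_0|+|c_1|\le C\|\beta^\circ\|$. Thus $\|\beta\|\le C\|S\|$.

Let $\alpha^\circ$ be $\alpha$ minus its average over $I$. Taking $\omega=\chi_J(s)\int_{\min I}^t\alpha^\circ$ gives
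$$
\|\alpha^\circ\|^2\le C(\|S\|+\|\beta\|)\|\alpha^\circ\|.
$$
Together with $\int\alpha\,dz=0$, this yields $\|\alpha\|\le C\|S\|$.

**Step 6: proof of (4.2).** Put $\bar a(w)=\int a\,dv$. Squaring the preceding bounds and integrating over $w$ gives
$$
\|a-\bar a\|+\|\alpha\|+\|\beta\|\le C\|S\|.
$$
Since $E_\theta(a\mid U)=0$, we have $\|E_\theta(\bar a\mid U)\|\le C\|a-\bar a\|$. In design C the left side is $\|\bar a\|$. In design D its square is
$$
\int\bar a(\cdot,u_1)^{\mathrm T}\,\Gamma(u_1)\,\bar a(\cdot,u_1)\,du_1\ge\|\bar a\|^2/C.
$$
So $\|a\|\le C\|S\|$. Finally, $b=S-a-g'(x_\theta)(\alpha+\beta)$ obeys the same bound. This proves (4.2).

**Step 7: proof of (4.3).** We use the following form of the Gagliardo–Nirenberg inequality (Nirenberg, 1959). If $\varphi$ has bounded $H^k$ norm on a $D$-dimensional cube, $j\in\{0,1\}$ and $j+D/4<k$, then
$$
\|\nabla^j\varphi\|_4\le C\|\varphi\|^{1-(j+D/4)/k}. \tag{S.6}
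$$

Define $\delta_\theta=(a,b,\alpha,\beta)$ by
$$
a=p_0/p_\theta-1,\qquad b=(g_0-g)(x_\theta),\qquad \alpha=\eta_0-\eta,\qquad \beta=h_0-h .
$$
For small $\epsilon_0$, Step 1 shows that $\int vh_w\,dv$ has the same sign under $\theta$ and $\theta_0$. Hence $\delta_\theta\in\mathcal H_\theta$. Its components have uniformly bounded $W^{k,\infty}$ norms as functions of $(z,v,w)$.

We have
$$
f_0/f_\theta=(1+a)\exp\{b+g_0(x_\theta+\alpha+\beta)-g_0(x_\theta)\},
$$
and $(g_0'-g')(x_\theta)=\partial_zb/\partial_z\eta$. Taylor expansion gives
$$
f_0/f_\theta-1=S_\theta\delta_\theta+r_\theta, \tag{S.7}
$$
where
$$
|r_\theta|\le C\{a^2+b^2+(\alpha+\beta)^2+|\alpha+\beta|\,|\partial_zb|\}.
$$
By Hölder's inequality and (S.6) with $D=d+2$,
$$
\|r_\theta\|\le C\|\delta_\theta\|^{\vartheta},\qquad \vartheta=2-\frac{d+4}{2k}>1. \tag{S.8}
$$

Combining (4.2), (S.7) and (S.8) gives $\|\delta_\theta\|\le C\|f_\theta-f_0\|+C\|\delta_\theta\|^\vartheta$. By (S.3), $\|\delta_\theta\|$ is uniformly small when $\epsilon_0$ is small, so the last term can be absorbed. Therefore
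$$
\|\delta_\theta\|\le C\|f_\theta-f_0\|. \tag{S.9}
$$
Since $p_0-p_\theta=ap_\theta$ and $\pi=f/p$, this proves (4.3).

**Step 8: the efficient influence function.** The functions $f_\theta$, $1-\int f_\theta\,d\nu$ and $\zeta$ are uniformly bounded above and away from zero. So the $L^2(P_{\theta,\zeta})$ norm of $\mathcal L_\theta S$ is uniformly equivalent to $\|S\|$, and its $L^4$ norm is at most $C\|S\|_4$.

By (4.2), the space $\mathcal L_\theta S_\theta\mathcal H_\theta$ is closed, and $\mathcal L_\theta S_\theta\delta\mapsto E_{\theta,\zeta}(Ya)$ is a well-defined bounded linear functional on it. The Riesz representation theorem gives $\psi_{\theta,\zeta}$, with uniformly bounded $L^2$ norm.

Now take $\delta\in\mathcal H_{\theta_0}$ with components in $W^{k,\infty}$, where $b=b^*(x_{\theta_0},w)$ for a smooth $b^*$. Such $\delta$ are dense in $\mathcal H_{\theta_0}$. Take also a smooth mean-zero function $\upsilon(z,u)$. For small $|\epsilon|$, the path
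$$
p_0(1+\epsilon a),\quad g_0+\epsilon b^*,\quad \eta_0+\epsilon\alpha,\quad h_0+\epsilon\beta,\quad \zeta_0(1+\epsilon\upsilon)
$$
stays in the model. Its score is $\mathcal L_{\theta_0}S_{\theta_0}\delta+\upsilon$. The tangent space is thus the orthogonal sum of $\mathcal L_{\theta_0}S_{\theta_0}\mathcal H_{\theta_0}$ and the square integrable mean-zero functions of $(Z,U)$.

Along the path, the mean has derivative $E(Ya)+E\{E(Y\mid U)\upsilon\}$. By (4.4), this is the inner product of $\Psi$ with the score. Since $\Psi$ belongs to the tangent space, it is the efficient influence function. ∎

### S4. Proof of Theorem 3

**Step 1: preliminary rates.** We use two standard results.

- A ball of $W^{k,\infty}$ on a $D$-dimensional box has supremum-norm entropy $O(\epsilon^{-D/k})$ (van der Vaart and Wellner, 1996, Theorem 2.7.1).
- If a class of densities contains the truth and has Hellinger bracketing entropy $O(\epsilon^{-\rho})$ with $\rho<2$, the maximum likelihood estimator has Hellinger error $O_p(n^{-1/(2+\rho)})$ (Wong and Shen, 1995).

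Our observed data densities are bounded above and away from zero, and they are Lipschitz in the parameters for the supremum norm. Moreover, $\hat\theta$ is the maximum likelihood estimator in the model with $\zeta$ fixed at $\zeta_0$. Hence
$$
\|f_{\hat\theta}-f_0\|=O_p(n^{-k/(2k+d+1)}),\qquad \|\hat\zeta-\zeta_0\|=O_p(n^{-k/(2k+d+2)}).
$$
With probability tending to one, Theorem 2 applies to $\hat\theta$. Inequality (4.3) then gives the first assertion.

Because $k\ge d+3$,
$$
\frac{k\vartheta}{2k+d+1}>\frac12,\qquad \frac{k-(d+2)/4}{2k+d+2}>\frac14 .
$$
Therefore (S.6), (S.8) and (S.9) imply
$$
\|r_{\hat\theta}\|=o_p(n^{-1/2}),\qquad \|\delta_{\hat\theta}\|_4+\|\hat\zeta-\zeta_0\|_4=o_p(n^{-1/4}). \tag{S.10}
$$

**Step 2: the bias.** Fix $(\theta,\zeta)$ as in Theorem 2. Write $\psi=\psi_{\theta,\zeta}$ and $T=E_\theta(Y\mid U)+\psi$, and let $a$ be the first component of $\delta_\theta$.

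Given $(Z,U)$, the likelihood ratio of $\theta_0$ to $\theta$ is exactly $1+\mathcal L_\theta(f_0/f_\theta-1)$. Also,
$$
E_\theta(\psi\mid Z,U)=0,\qquad E_0(Y\mid U)-E_\theta(Y\mid U)=E_\theta(Ya\mid U).
$$
By (S.7),
$$
E_0T-\mu_0=\int H\zeta_0+E_{\theta,\zeta_0}(\psi\,\mathcal L_\theta r_\theta),
$$
where $H(Z,U)=E_\theta(\psi\,\mathcal L_\theta S_\theta\delta_\theta-Ya\mid Z,U)$.

Equation (4.4) says that $\int H\zeta=0$. We may therefore replace $\zeta_0$ by $\zeta_0-\zeta$ in the first term. Hölder's inequality and the uniform $L^2$ bound on $\psi$ give
$$
|E_0T-\mu_0|\le C\big(\|\zeta-\zeta_0\|_4\,\|\delta_\theta\|_4+\|r_\theta\|\big).
$$
At $(\hat\theta,\hat\zeta)$ this is $o_p(n^{-1/2})$, by (S.10).

**Step 3: continuity of the influence function.** Let $(\theta_j,\zeta_j)$ be a deterministic sequence in $\Theta\times\mathcal Z$ with $\|f_{\theta_j}-f_0\|+\|\zeta_j-\zeta_0\|\to0$. We show that $\psi_j=\psi_{\theta_j,\zeta_j}$ converges to $\psi_0=\psi_{\theta_0,\zeta_0}$ in $L^2(P_0)$.

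By (S.3) and compactness of $\mathcal Z$, the observed data densities converge uniformly. The operators $\mathcal L_{\theta_j}S_{\theta_j}$, defined by the same formulas on all square integrable quadruples, converge in operator norm.

Write $\psi_j=\mathcal L_{\theta_j}S_{\theta_j}\delta_j$ with $\delta_j=(a_j,b_j,\alpha_j,\beta_j)\in\mathcal H_{\theta_j}$. By (4.2), the $\delta_j$ are bounded. Any subsequence therefore has a further subsequence converging weakly to some $\delta=(a,b,\alpha,\beta)$.

We check that $\delta\in\mathcal H_{\theta_0}$. The linear constraints on $a$, $\alpha$ and $\beta$ pass to the limit. For $b_j$, the orthogonality in Step 3 of Section S3 reads
$$
\int b_j\,(\partial_vh_j\,\partial_z\omega-\partial_z\eta_j\,\partial_v\omega)\,\varphi(w)=0,
$$
for every bounded $\varphi$ and every smooth $\omega(z,v)$ with compact support in $(0,1)^2$. This identity passes to the limit by (S.3). Using a countable dense family of $\omega$, we conclude that, for almost every $w$, $(\partial_t-\partial_s)b=0$ as a distribution on the interior of $I\times J$. The rectangle is convex, so $b$ depends only on $(x_{\theta_0},w)$.

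Next take $\delta^*=(a^*,b^*(x_{\theta_0},w),\alpha^*,\beta^*)\in\mathcal H_{\theta_0}$ with $b^*$ continuous. Such elements are dense. The quadruple
$$
\delta_j^*=\big(a^*-E_{\theta_j}(a^*\mid U),\ b^*(x_{\theta_j},w),\ \alpha^*,\ \beta^*\big)
$$
lies in $\mathcal H_{\theta_j}$ and converges strongly to $\delta^*$. Apply (4.4) to $\delta_j^*$ and pass to the limit. This shows that the weak limit $\mathcal L_{\theta_0}S_{\theta_0}\delta$ of $\psi_j$ satisfies (4.4) at the truth, so it equals $\psi_0$.

Applying (4.4) to $\delta_j$ itself gives
$$
E_{\theta_j,\zeta_j}(\psi_j^2)=E_{\theta_j,\zeta_j}(Ya_j)\to E_0(Ya)=E_0(\psi_0^2).
$$
Since the densities converge uniformly, $E_0(\psi_j^2)\to E_0(\psi_0^2)$. Weak convergence and convergence of norms imply strong convergence. The initial subsequence was arbitrary, so the whole sequence converges.

**Step 4: conclusion.** Let $\hat T$ be the function $T$ evaluated at $(\hat\theta,\hat\zeta)$. Steps 1 and 3 give
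$$
\|\hat T-\mu_0-\Psi\|_{L^2(P_0)}=o_p(1).
$$
Condition on the half of the sample used for fitting. The average of $\hat T-\mu_0-\Psi$ over the other half has mean $o_p(n^{-1/2})$ by Step 2, and variance $o_p(n^{-1})$. By Chebyshev's inequality it is $o_p(n^{-1/2})$. Combining the two halves gives the expansion of $\hat\mu$.

An estimator that is asymptotically linear with the efficient influence function is regular and efficient (van der Vaart, 1998, Lemma 25.23). Markov's inequality gives $n^{-1}\sum_i\{T_i-\mu_0-\Psi(O_i)\}^2=o_p(1)$, so $\hat{\mathcal V}\to\mathcal V$ in probability. Finally, (4.4) with $a=Y-E(Y\mid U)$ shows that $\mathcal V>0$. ∎

### S5. Proof of Proposition 1

By the rank condition, a small two-dimensional surface through $u$ can be parameterized by $(t_0,t_1)$. For a competitor with the same $f$, write $\tilde t_z=\tilde\eta(z,\cdot)$ on this surface. The log ratio $F=\log\{f(y,1,\cdot)/f(y,0,\cdot)\}$ satisfies
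$$
F=g(t_1+h)-g(t_0+h)=\tilde g(\tilde t_1+\tilde h)-\tilde g(\tilde t_0+\tilde h). \tag{S.11}
$$

Let $\partial_0$ and $\partial_1$ denote derivatives in $t_0$ and $t_1$. Near the given point, $\partial_0F$, $\partial_1F$, $\partial_0^2F$ and $\partial_1^2F$ are linearly independent functions of $y$. They lie in the span of the four functions $\tilde g'(\tilde t_z+\tilde h)$ and $\tilde g''(\tilde t_z+\tilde h)$, which must therefore be independent as well. Since $\partial_0\partial_1F=0$, comparing the coefficients of the $\tilde g''$ terms gives
$$
\partial_0\tilde t_z\,\partial_1\tilde t_z=0,\qquad z=0,1.
$$

The Jacobian of $(\tilde t_0,\tilde t_1)$ is nonsingular, because $\partial_0F$ and $\partial_1F$ are independent. By continuity it is either diagonal throughout a small square or antidiagonal throughout it. Fix $t_1$ at its value at $u$, and let $t_0$ vary.

In the antidiagonal case, $\tilde t_1=\phi(t_0)$ and $\tilde t_0$ is fixed. Then (S.11) has the form (S.1), with competing link $\check g(x)=-\tilde g(-x)$ and components $-\phi$ and $-\tilde h$. By Lemma S2, $\check g(c_1x+c_2)-g(x)$ is constant on an interval, for some $c_1>0$ and $c_2$. This is impossible, since $\check g$ is strictly convex and $g$ is strictly concave.

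In the diagonal case, $\tilde t_0=\phi(t_0)$ and $\tilde t_1$ is fixed, so
$$
\tilde g\{\phi(t_0)+\tilde h(y)\}=g\{t_0+h(y)\}+c(y).
$$
By Lemma S2, $c$ is constant. Hence $\tilde\pi(y,0,u)/\pi(y,0,u)$ does not depend on $y$. The densities $\tilde p(\cdot\mid u)$ and $p(\cdot\mid u)$ are therefore proportional, and so equal. ∎
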